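\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Path coupling implies reverse hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a reversible Markov chain with a contractive coupling is reverse hypercontractive. Suppose that the chain makes steps of length at most $R$ in an integer-valued metric, and that the coupling shrinks distances at net rate $\kappa$ while creating new distance at rate at most $\beta$. Then $\|T_tf\|_q\ge\|f\|_p$ for all positive $f$ and all $q\le0\le p<1$, provided that
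\[
\kappa t\ \ge\ \log\frac{1-q}{1-p}+2\log\big(26R(1+2\beta/\kappa)^2\big).
\]
Neither the dimension, nor the smallest atom, nor the smallest transition rate enters the bound. The coefficient of the first term is optimal, and so is the order of the second.

Peres and Tetali conjectured that a contractive coupling yields a modified log-Sobolev inequality, which would imply reverse hypercontractivity. The conjecture is false, and in fact every $r$-log-Sobolev inequality with $r>0$ can fail under our hypothesis. The proof is instead based on a quantity which is monotone along the semigroup and is built from a Lipschitz envelope of $\log T_tf$.

As a consequence, the uniform reverse hypercontractivity of product spaces, due to Mossel, Oleszkiewicz and Sen, extends to dependent variables under the Dobrushin--Shlosman condition, with arbitrary alphabets, degrees and hard constraints. We also deduce bounds on mixing from large sets and a second-order strong converse for hypothesis testing.
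\end{abstract}

\section{Introduction}

\subsection{Background}
A Markov semigroup $(T_t)_{t\ge0}$ is called reverse hypercontractive if, for exponents $q<p<1$ and for $t$ large enough,
\begin{equation}\label{eq:rhc}
\|T_tf\|_q\ge\|f\|_p\qquad\text{for all } f>0.
\end{equation}
Borell \cite{Bor} proved such an inequality for the uniform measure on the discrete cube. Its main use is to bound from below the probability of moving from one set to another by a power of the measures of the two sets, however small these are. This has found applications in correlation distillation \cite{MORSS}, social choice \cite{MOS} and information theory \cite{LHV}.

Mossel, Oleszkiewicz and Sen \cite{MOS} discovered that \eqref{eq:rhc} is insensitive to the underlying measure. On \emph{any} product probability space, the semigroup which resamples each coordinate at rate one satisfies \eqref{eq:rhc} for
\begin{equation}\label{eq:mos}
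t\ge\log\frac{1-q}{1-p}.
\end{equation}
Ordinary hypercontractivity has no such uniformity, since it degenerates with the smallest atom. They derived \eqref{eq:mos} from a general theorem: the modified log-Sobolev inequality implies reverse hypercontractivity. This has remained the principal route to \eqref{eq:rhc}; see \cite{DH} for a different approach on high dimensional expanders.

Without independence, modified log-Sobolev inequalities are hard to come by. What one can often construct is a coupling of two copies of the chain which brings them closer on average. This is the content of the Dobrushin and Dobrushin--Shlosman conditions \cite{Dob,DS}, of the path coupling method of Bubley and Dyer \cite{BD}, and of positive curvature in the sense of Ollivier \cite{Oll}. Peres and Tetali conjectured that such a coupling implies a modified log-Sobolev inequality; see \cite[Conjecture 3.1]{ELL}. M\"unch \cite{Mun} found a counterexample with three states.

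The known positive results need additional hypotheses. M\"unch \cite{Mun} and Caputo, M\"unch and Salez \cite{CMS} proved the conjecture when there is also a coupling which \emph{never} increases the distance. This excludes the typical path coupling argument, in which disagreements do spread. For spin systems, the results of Blanca et al.\ \cite{BCCPSV} and Liu \cite{Liu} assume bounded degrees and a lower bound on conditional marginals. Marton's entropy inequality under a Dobrushin-type condition \cite{Mar} also depends on the smallest conditional probability. In these results the uniformity of \eqref{eq:mos} is lost.

We show that, although the Peres--Tetali conjecture fails, a contractive coupling always gives reverse hypercontractivity, and gives it uniformly in the measure. The rest of this section contains the definitions and the precise statements.

\subsection{General setup}
Let $(\Omega,\mu)$ be a finite probability space with at least two points, all of positive mass, and let $\E$ denote expectation under $\mu$. Fix jump rates $Q(x,y)\ge0$ with $Q(x,x)=0$ and $\mu(x)Q(x,y)=\mu(y)Q(y,x)$. Put
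\[
Lf(x)=\sum_yQ(x,y)\big(f(x)-f(y)\big),\qquad T_t=e^{-tL},\qquad \e(f,g)=\E[fLg].
\]
The operators $T_t$ are self-adjoint in $L^2(\mu)$. We write $(X_t)$ for the stationary Markov chain with rates $Q$.

For $f>0$ let $\|f\|_p=(\E f^p)^{1/p}$ if $p\ne0$, and $\|f\|_0=\exp(\E\log f)$. This quantity is non-decreasing in $p$. Let $\Ent(f)=\E[f\log f]-\E f\log\E f$, and let $H(\nu|\mu)=\Ent(\nu/\mu)$ be the relative entropy. A \emph{density} is a positive function of mean one. We write $s_\pm=\max(\pm s,0)$.

Following \cite{MOS}, the semigroup satisfies \emph{$r$-logSob} with constant $C$ if
\[
\Ent(f^r)\le\frac{Cr^2}{4(r-1)}\,\e(f^{r-1},f)\qquad\text{for all }f>0.
\]
For $r=1$ this is read as $\Ent(f)\le\frac C4\e(f,\log f)$, which is the modified log-Sobolev inequality.

\subsection{Contractive couplings}
Let $d$ be an \emph{integer-valued} metric on $\Omega$, such as the graph distance or a Hamming distance. Lipschitz constants $\Lip(\cdot)$ and the Wasserstein distance $W$ (of order one) refer to $d$. We say that the semigroup has \emph{range} $R\ge1$ if $d(x,y)\le R$ whenever $Q(x,y)>0$.

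A \emph{coupling at $(x,y)$} is a family of rates $c(x',y')\ge0$, indexed by $\Omega^2$, such that
\[
\sum_{y'}c(x',y')=Q(x,x')\quad(x'\ne x),\qquad
\sum_{x'}c(x',y')=Q(y,y')\quad(y'\ne y).
\]
The distance gained in the move from $(x,y)$ to $(x',y')$ is denoted by
\[
\sigma=d(x,y)-d(x',y').
\]

\begin{definition}\label{def:contr}
Let $\kappa>0$ and $\beta\ge0$. The semigroup is \emph{$(\kappa,\beta)$-contractive} if at every pair $(x,y)$ there is a coupling with
\begin{equation}\label{eq:contr}
\sum_{x',y'}c(x',y')\,\sigma\ge\kappa\,d(x,y),\qquad
\sum_{x',y'}c(x',y')\,\sigma_-\le\beta\,d(x,y).
\end{equation}
\end{definition}

The first inequality says that the Ollivier curvature is at least $\kappa$. The second only gives a name to the rate at which the coupling creates distance. It always holds with $\beta=2R\max_x\sum_yQ(x,y)$, but in high dimensional examples $\beta$ is typically of the same order as $\kappa$. The case $\beta=0$ is covered by \cite{Mun,CMS}. As usual in path coupling, it is enough to check \eqref{eq:contr} on neighboring pairs (Lemma~\ref{lem:path}).

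The following three constants are used throughout:
\begin{equation}\label{eq:const}
\Lambda=1+\frac{2\beta}{\kappa},\qquad \eta=\frac1{5R\Lambda},\qquad K=26R\Lambda^2.
\end{equation}

\subsection{Reverse hypercontractive estimates}
Here is our main result.

\begin{theorem}\label{thm:main}
Let $(T_t)_{t\ge0}$ be $(\kappa,\beta)$-contractive with range $R$. For $t\ge0$ put $\theta=(e^{\kappa t}-1)/K$. Then every $f>0$ satisfies
\begin{equation}\label{eq:main}
\|T_tf\|_{-\theta}\ge\|f\|_0\qquad\text{and}\qquad\|T_tf\|_0\ge\|f\|_{\theta/(1+\theta)}.
\end{equation}
For $q\le0\le p<1$ we have $\|T_tf\|_q\ge\|f\|_p$ whenever $e^{\kappa t}\ge(1-Kq)\big(1+\frac{Kp}{1-p}\big)$, and in particular whenever
\begin{equation}\label{eq:time}
t\ge\frac1\kappa\log\frac{1-q}{1-p}+\frac2\kappa\log K.
\end{equation}
\end{theorem}

An arbitrary pair $q<p<1$ is covered by applying the theorem to $\min(q,0)$ and $\max(p,0)$. The next result shows that \eqref{eq:time} has the right form, and that the theorem cannot be obtained from log-Sobolev inequalities.

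\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\theta>0$. If $\|T_tf\|_{-\theta}\ge\|f\|_0$ for all $f>0$ and all $(1,0)$-contractive semigroups of range $1$, then $t\ge\log\theta-\log(2\log(1+\theta))$.
\item[(ii)] For $p\in(0,1)$ there is $c>0$ such that the following holds for all large $N$. There is a $(1,2N)$-contractive semigroup of range $1$ for which the inequality $\|T_tf\|_0\ge\|f\|_p$ requires $t\ge c\log N$. There is a $(1,1)$-contractive semigroup of range $2^N$ for which it requires $t\ge cN$.
\item[(iii)] For every $r\in(0,2]$ there are $(\frac12,\frac12)$-contractive semigroups of range $1$ whose optimal $r$-logSob constants are arbitrarily large.
\end{enumerate}
\end{theorem}

\begin{remark}
By (i), the coefficient $1/\kappa$ in the first term of \eqref{eq:time} cannot be lowered. By (ii), the second term must grow logarithmically in each of $\beta/\kappa$ and $R$. Part (iii) explains the restriction on the signs of the exponents. If \eqref{eq:rhc} holds at time $\frac C4\log\frac{1-q}{1-p}$ for all $0<q<p\le r<1$, then $r$-logSob holds with constant $C$ \cite[Proposition 6.1]{MOS}. So no such statement is true with $C$ depending only on $\kappa,\beta,R$.
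\end{remark}

The method also shows that the entropy decay predicted by Peres and Tetali does take place, at the exact rate $\kappa$, once a transport error is allowed. Define
\[
H_\eta(\nu)=\min_{\nu'}\big\{H(\nu'|\mu)+\eta W(\nu,\nu')\big\}\le H(\nu|\mu),
\]
where $\nu'$ ranges over probability measures on $\Omega$.

\begin{theorem}\label{thm:entropy}
Under the hypothesis of Theorem~\ref{thm:main}, every probability measure $\nu$ satisfies $H_\eta(\nu T_t)\le e^{-\kappa t}H_\eta(\nu)$ for all $t\ge0$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:main} has two steps. First, the modified log-Sobolev inequality does hold for functions $g$ with $\Lip(\log g)\le\eta$. This step adapts the argument of \cite{Mun,CMS}. Second, we differentiate a norm along the semigroup, as Gross \cite{Gro} did, but only after passing to a Lipschitz envelope. The coupling pays for the gap between a function and its envelope (Lemma~\ref{lem:key}).

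Log-Sobolev inequalities restricted to regular functions, and envelopes which produce such functions, appear in \cite{BL,BGL,GRS}. For Markov chains, log-Lipschitz envelopes were introduced by Tikhomirov and Youssef \cite{TY}. There the Lipschitz constant is large, and is dictated by the stationary measure and the rates. Here it is small and depends only on the coupling.
\end{remark}

\subsection{Application 1: Mixing from large sets}
Every contractive path coupling now gives a lower bound on the probability of travelling between two sets in time of order $1/\kappa$. The mixing time bound provided by the same coupling is longer by the logarithm of the diameter.

\begin{theorem}\label{thm:mix}
Assume the hypothesis of Theorem~\ref{thm:main}. Let $\mu(A)=e^{-a^2/2}$ and $\mu(B)=e^{-b^2/2}$ with $a,b\ge0$. For $t>0$ put $\rho=e^{-\kappa t/2}$. Then
\begin{equation}\label{eq:two}
\PP\{X_0\in A,\ X_t\in B\}\ge\mu(A)\mu(B)\exp\Big(-\frac K2\cdot\frac{\rho^2(a^2+b^2)+2\rho ab}{1-\rho^2}\Big).
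\end{equation}
Moreover, for any sets $A_1,\dots,A_k$ and any times with $t_{i+1}-t_i\ge\tau>0$,
\begin{equation}\label{eq:many}
\PP\{X_{t_i}\in A_i\text{ for all }i\le k\}\ge\Big(\prod_{i=1}^k\mu(A_i)\Big)^{1+2K/(e^{\kappa\tau/2}-1)}.
\end{equation}
\end{theorem}

With $K$ replaced by $1$, \eqref{eq:two} is exactly the bound obtained in \cite[Theorem 1.14]{MOS} from $1$-logSob with constant $4/\kappa$.

\subsection{Application 2: Weakly dependent variables}
Let $\mu$ be a probability measure on a product $S_1\times\dots\times S_n$ of finite sets, and let $\Omega$ be its support. Write $\mu_i(\cdot|x)$ for the conditional law of the $i$-th coordinate given the others, and $\E_i$ for the corresponding conditional expectation. \emph{Glauber dynamics} is generated by $L=\sum_i(Id-\E_i)$.

Let $\delta\in(0,1]$. We say that $\mu$ satisfies the \emph{Dobrushin--Shlosman condition with gap $\delta$} if there are numbers $c_{ij}\ge0$ such that, for all $i,j$ and all $x,y\in\Omega$,
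\begin{equation}\label{eq:DS}
\|\mu_i(\cdot|x)-\mu_i(\cdot|y)\|_{TV}\le\sum_{l\ne i}c_{il}1_{\{x_l\ne y_l\}},\qquad\sum_{l\ne j}c_{lj}\le1-\delta.
\end{equation}
For a symmetric matrix $(c_{ij})$ this is Dobrushin's uniqueness condition.

\begin{theorem}\label{thm:glauber}
Under \eqref{eq:DS}, Glauber dynamics satisfies the conclusions of Theorems~\ref{thm:main} and~\ref{thm:mix} with $\kappa=\delta$ and $K=104/\delta^2$.
\end{theorem}

Nothing is assumed about $n$, the sets $S_i$, the degrees, or the size of the conditional probabilities. The examples in Theorem~\ref{thm:sharp}(iii) satisfy \eqref{eq:DS} with $\delta=\frac12$ on $\{0,1\}^n$, so the modified log-Sobolev inequality has no such extension. Section~\ref{sec:gibbs} treats block dynamics as well.

\subsection{Application 3: A strong converse for dependent sources}
Liu, van Handel and Verd\'u \cite{LHV} used reverse hypercontractivity to prove converses with a second-order term of order $\sqrt n$. They observed that their argument extends to dependent sources which satisfy a modified log-Sobolev inequality \cite[Section 2.3.4]{LHV}. By Theorem~\ref{thm:glauber}, condition \eqref{eq:DS} can be used in its place.

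\begin{corollary}\label{cor:test}
Let $\mu$ satisfy \eqref{eq:DS}. Let $\nu$ be a positive probability measure on $S_1\times\dots\times S_n$ with $\mu_i(\cdot|x)\le\alpha\,\nu_i(\cdot|x)$ for all $i$ and all $x\in\Omega$. If a test $f$ with values in $[0,1]$ has $\E_\mu f\ge e^{-u}$, then
\[
\log\frac1{\E_\nu f}\le H(\mu|\nu)+21\sqrt{(\alpha-1)\,nu/\delta^3}+u.
\]
\end{corollary}

\section{Contraction of Lipschitz constants}

We begin with the reduction to neighboring pairs, which is the usual path coupling lemma \cite{BD}. A set $\mathcal S$ of pairs \emph{generates} $d$ if any two points $x,y$ are joined by a chain $x=x_0,\dots,x_m=y$ whose consecutive pairs lie in $\mathcal S$ and satisfy $\sum_kd(x_{k-1},x_k)=d(x,y)$.

\begin{lemma}\label{lem:path}
If couplings satisfying \eqref{eq:contr} exist at all pairs of a generating set, then they exist at all pairs.
\end{lemma}

\begin{proof}
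The rate $c(x,y)$ of a coupling at $(x,y)$ plays no role. By adjusting it, we may assume that all the given couplings have the same large total mass $N$. After division by $N$ they become couplings of the corresponding rows of the stochastic matrix $P=Id-L/N$.

Glue these along a chain as above. This gives random points $Y_k\sim P(x_k,\cdot)$ whose consecutive pairs have the prescribed laws. Put $\sigma_k=d(x_{k-1},x_k)-d(Y_{k-1},Y_k)$ and $\sigma=d(x,y)-d(Y_0,Y_m)$. The triangle inequality gives $\sigma\ge\sum_k\sigma_k$, and hence $\sigma_-\le\sum_k(\sigma_k)_-$. So $N$ times the law of $(Y_0,Y_m)$ satisfies \eqref{eq:contr}.
\end{proof}

From here to the end of Section~\ref{sec:main}, the semigroup is $(\kappa,\beta)$-contractive with range $R$, and at every pair $(x,y)$ we fix a coupling $c=c_{xy}$ satisfying \eqref{eq:contr}. Sums against $c$ run over $(x',y')$. Since $|\sigma|=\sigma+2\sigma_-$, we have
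\begin{equation}\label{eq:abs}
\sum c\,|\sigma|\le\Lambda\sum c\,\sigma.
\end{equation}
If $c(x',y')>0$, then $d(x,x')\le R$ and $d(y,y')\le R$, so that $|\sigma|\le2R$.

We shall use two facts from calculus. The maximum of finitely many smooth functions has a right derivative at every point, equal to the derivative of one of the functions attaining the maximum there. A continuous function with a non-positive right derivative is non-increasing.

\begin{lemma}\label{lem:lip}
For every $t\ge0$:
\begin{enumerate}
\item[(i)] $\Lip(T_th)\le e^{-\kappa t}\Lip(h)$ for every function $h$;
\item[(ii)] $\Lip(\log T_tg)\le\Lip(\log g)$ for every $g>0$ with $\Lip(\log g)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_t$ stand for $T_th$ in (i) and for $\log T_tg$ in (ii), and let $\ell=\ell(t)=\Lip(\varphi_t)$. Fix $t$ and a pair $x\ne y$ with $\varphi_t(y)-\varphi_t(x)=\ell\,d(x,y)$. Put $z=\varphi_t(x')-\varphi_t(x)$. Since $\varphi_t(y')\le\varphi_t(x')+\ell\,d(x',y')$, we have
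\[
\varphi_t(y')-\varphi_t(y)\le z-\ell\sigma.
\]

In case (i) it follows that
\[
\partial_t\big(\varphi_t(y)-\varphi_t(x)\big)\le-\ell\sum c\,\sigma\le-\kappa\ell\,d(x,y).
\]
Thus the right derivative of $\ell$ is at most $-\kappa\ell$, which proves (i).

In case (ii) we have $\partial_t\varphi_t(x)=\sum_{x'}Q(x,x')(e^z-1)$, and therefore
\[
\partial_t\big(\varphi_t(y)-\varphi_t(x)\big)\le\sum c\,\big(e^{z-\ell\sigma}-e^z\big).
\]
By the mean value theorem $e^{z-\ell\sigma}-e^z=-\ell\sigma e^\xi$, where $|\xi|\le3R\ell$ on the support of $c$. By \eqref{eq:abs}, the last sum is at most
\[
-\ell\sum c\,\sigma+\ell\,(e^{3R\ell}-1)\sum c\,|\sigma|\le-\ell\,\big(1-\Lambda(e^{3R\ell}-1)\big)\sum c\,\sigma.
\]
This is non-positive as long as $\ell\le\eta':=\log(1+1/\Lambda)/(3R)$. Now $\eta'\ge(\log2)/(3R\Lambda)>\eta\ge\ell(0)$. Hence $\ell$ never reaches $\eta'$, and it is non-increasing.
\end{proof}

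\section{Entropy of log-Lipschitz functions}

We use Gibbs' inequality in the following form. For a density $g$ and any function $\varphi$,
\begin{equation}\label{eq:gibbs}
\E[g\varphi]\le\Ent(g)+\log\E e^\varphi,
\end{equation}
with equality when $g=e^\varphi/\E e^\varphi$.

\begin{proposition}\label{prop:restricted}
Let $g$ be a density with $\Lip(\log g)\le\eta$. Then $\Ent(T_tg)\le e^{-\kappa t}\Ent(g)$ for all $t\ge0$, and
\begin{equation}\label{eq:restricted}
\kappa\,\Ent(g)\le\e(g,\log g).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t>0$ and $\alpha>e^{-\kappa t}$, and put $\Psi(g)=\Ent(T_tg)-\alpha\Ent(g)$. Given a density $g$, define
\[
\varphi=\alpha^{-1}T_t\log T_tg,\qquad g^+=e^\varphi/\E e^\varphi.
\]
By \eqref{eq:gibbs} and self-adjointness,
\[
\Ent(T_tg^+)\ge\E[T_tg^+\cdot\log T_tg]=\alpha\,\E[g^+\varphi],
\]
while $\Ent(T_tg)=\alpha\,\E[g\varphi]$. Two more uses of \eqref{eq:gibbs} give
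\[
\Psi(g^+)\ge\alpha\big(\E[g^+\varphi]-\Ent(g^+)\big)=\alpha\log\E e^\varphi\ge\alpha\big(\E[g\varphi]-\Ent(g)\big)=\Psi(g).
\]

If $\Lip(\log g)\le\eta$, the two parts of Lemma~\ref{lem:lip} give
\[
\Lip(\log g^+)\le\alpha^{-1}e^{-\kappa t}\Lip(\log g).
\]
So the iterates of the map $g\mapsto g^+$ remain in the same class and converge to the constant $1$. As $\Psi$ does not decrease along the iteration, $\Psi(g)\le\Psi(1)=0$. Let $\alpha\downarrow e^{-\kappa t}$ to obtain the first claim, and differentiate at $t=0$ to obtain \eqref{eq:restricted}.
\end{proof}

\begin{remark}
The equation $g^+=g$ is the optimality condition used in \cite{CMS}. We iterate the map, in the manner of the Blahut--Arimoto algorithm \cite{Bla}, because an optimizer within the restricted class need not satisfy that equation.
\end{remark}

Theorem~\ref{thm:entropy} is a dual form of this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
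Kantorovich duality, the minimax theorem and \eqref{eq:gibbs} give
\begin{equation}\label{eq:dual}
H_\eta(\nu)=\max_{\Lip(\varphi)\le\eta}\big\{\E_\nu\varphi-\log\E e^\varphi\big\}.
\end{equation}
Let $\Lip(\varphi)\le\eta$, and put $\psi=e^{\kappa t}T_t\varphi$ and $g=e^\psi/\E e^\psi$. Then $\Lip(\psi)\le\eta$ by Lemma~\ref{lem:lip}. By \eqref{eq:gibbs} and Proposition~\ref{prop:restricted},
\begin{align*}
\log\E e^\psi&=e^{\kappa t}\,\E[\varphi\,T_tg]-\Ent(g)\\
&\le e^{\kappa t}\big(\Ent(T_tg)+\log\E e^\varphi\big)-\Ent(g)\le e^{\kappa t}\log\E e^\varphi.
\end{align*}
Hence
\[
\E_\nu T_t\varphi-\log\E e^\varphi\le e^{-\kappa t}\big(\E_\nu\psi-\log\E e^\psi\big)\le e^{-\kappa t}H_\eta(\nu).
\]
It remains to maximize over $\varphi$ and apply \eqref{eq:dual} to $\nu T_t$.
\end{proof}

\section{Reverse hypercontractivity - the main theorem}\label{sec:main}

\subsection{The Lipschitz envelope}
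For a function $v$ on $\Omega$ let
\[
v^*(x)=\max_{y\in\Omega}\big\{v(y)-\eta\,d(x,y)\big\}.
\]
Then $v^*\ge v$ and $\Lip(v^*)\le\eta$. If $\max v-\min v\le\eta$, then $v^*=v$.

The following lemma takes the place of a log-Sobolev inequality. It applies to every function $v$. The term in $a^2$ is what will allow us to start from the exponent $0$.

\begin{lemma}\label{lem:key}
Let $\varphi=v^*$ and $g=e^\varphi/\E e^\varphi$. For each $x$ let $y(x)$ be any point attaining the maximum in the definition of $v^*(x)$. Put
\[
D=\sum_x\mu(x)g(x)\,v(y(x))-\log\E e^\varphi.
\]
Then for every $a>0$,
\begin{equation}\label{eq:key}
\sum_x\mu(x)g(x)\sum_{y'}Q(y(x),y')\Big(e^{a(v(y(x))-v(y'))}-1\Big)\ge\kappa\Big(a+\frac{a^2}K\Big)D.
\end{equation}
\end{lemma}

\begin{proof}
We abbreviate $y=y(x)$. For a function $F$ of $(x,x',y')$ write
\[
\la F\ra=\sum_x\mu(x)g(x)\sum_{x',y'}c_{xy}(x',y')F(x,x',y').
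\]
Three such functions are relevant:
\[
z=\varphi(x)-\varphi(x'),\qquad\sigma=d(x,y)-d(x',y'),\qquad w=z+\eta\sigma.
\]
We have $v(y)=\varphi(x)+\eta\,d(x,y)$ and $v(y')\le\varphi(x')+\eta\,d(x',y')$, so that $v(y)-v(y')\ge w$. Since $e^s-1\ge s+s_+^2/2$ for all real $s$, the left side of \eqref{eq:key} is at least
\[
\la e^{aw}-1\ra\ge a\la w\ra+\frac{a^2}2\la w_+^2\ra.
\]
It therefore suffices to prove that
\begin{equation}\label{eq:twoclaims}
\la w\ra\ge\kappa D\qquad\text{and}\qquad\la w\ra\le13R\Lambda^2\la w_+^2\ra.
\end{equation}
Put $I=\la z\ra$ and $S=\la\sigma\ra$, so that $\la w\ra=I+\eta S$. By \eqref{eq:abs} we have $\la|\sigma|\ra\le\Lambda S$.

\smallskip
\emph{Step 1: the lower bound on $\la w\ra$.}
The first marginal of the coupling gives $I=\E[gL\varphi]=\e(g,\log g)$. Since $\Lip(\log g)\le\eta$, \eqref{eq:restricted} yields $I\ge\kappa\Ent(g)$. By \eqref{eq:contr}, $S\ge\kappa\sum_x\mu(x)g(x)d(x,y)$. Finally,
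\[
D=\Ent(g)+\eta\sum_x\mu(x)g(x)\,d(x,y),
\]
because $v(y)=\varphi(x)+\eta\,d(x,y)$. This proves the first half of \eqref{eq:twoclaims}.

\smallskip
\emph{Step 2: an upper bound on $S$.}
Let $\psi$ be an odd non-decreasing function on the line. Reversibility gives
\begin{equation}\label{eq:odd}
\la\psi(z)\ra=\sum_{x,x':\,z>0}\mu(x)Q(x,x')\big(g(x)-g(x')\big)\psi(z)\ge0.
\end{equation}
We take $\psi(s)=\operatorname{sign}(s)(|s|-\gamma)_+$ with $\gamma=\eta/(4\Lambda)$. This function satisfies $|\psi(s)-s|\le\gamma$ and $\psi(s)\le s_+^2/(4\gamma)$. We claim that
\begin{equation}\label{eq:pointwise}
\psi(z)+\eta\sigma\le\frac{w_+^2}{4\gamma}+2\gamma|\sigma|.
\end{equation}
If $\sigma=0$, then $z=w$ and the claim is clear. Otherwise $|\sigma|\ge1$, since $d$ is integer-valued, and
\[
\psi(z)+\eta\sigma\le w+\gamma\le\psi(w)+2\gamma\le\frac{w_+^2}{4\gamma}+2\gamma|\sigma|.
\]
Applying $\la\cdot\ra$ to \eqref{eq:pointwise} and using \eqref{eq:odd}, we get
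\[
\eta S\le\frac{\la w_+^2\ra}{4\gamma}+2\gamma\Lambda S=\frac\Lambda\eta\la w_+^2\ra+\frac{\eta S}2.
\]
Hence
\begin{equation}\label{eq:S}
\eta S\le\frac{2\Lambda}\eta\la w_+^2\ra=10R\Lambda^2\la w_+^2\ra.
\end{equation}

\smallskip
\emph{Step 3: an upper bound on $I$.}
For $z>0$ we have $g(x)-g(x')=g(x)(1-e^{-z})\le g(x)z$. So \eqref{eq:odd} with $\psi(s)=s$ gives $I\le\la z_+^2\ra$. Next, $z_+\le w_++\eta\sigma_-$, and $z_+\le\eta R$ on the support of the coupling. It follows that
\[
z_+^2\le w_+^2+2\eta z_+\sigma_-\le w_+^2+2\eta^2R\,\sigma_-.
\]
Since $S\ge0$, we have $2\la\sigma_-\ra\le\la|\sigma|\ra\le\Lambda S$. Therefore
\[
I\le\la w_+^2\ra+\eta^2R\Lambda S=\la w_+^2\ra+\tfrac15\eta S.
\]
Together with \eqref{eq:S}, this gives
\[
\la w\ra\le\la w_+^2\ra+\tfrac65\eta S\le(1+12R\Lambda^2)\la w_+^2\ra,
\]
which implies the second half of \eqref{eq:twoclaims}.
\end{proof}

\subsection{A monotone quantity}
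Fix $f>0$. For $s>0$ define
\[
a(s)=\frac K{e^{\kappa s}-1},\qquad u_s=\log T_sf,\qquad v_s=-\frac{u_s}{a(s)},\qquad\Phi(s)=a(s)\log\E e^{v_s^*}.
\]
The function $a$ solves $a'=-\kappa(a+a^2/K)$.

\begin{proposition}\label{prop:monotone}
The function $\Phi$ is non-increasing on $(0,\infty)$, and $\Phi(s)\to-\E\log f$ as $s\downarrow0$.
\end{proposition}

\begin{proof}
For each $x$, the map $s\mapsto v_s^*(x)$ is a maximum of finitely many smooth functions. Fix $s$. The right derivative of this map equals $(\partial_sv_s)(y(x))$ for a suitable maximizer $y(x)$. Let $g$ and $D$ be as in Lemma~\ref{lem:key}, for $v=v_s$ and this choice of maximizers.

Since $a\,\partial_sv_s=-\partial_su_s-a'v_s$, the right derivative of $\Phi$ is
\begin{align*}
\Phi'_+(s)&=a'\log\E e^{v_s^*}+a\sum_x\mu(x)g(x)\,(\partial_sv_s)(y(x))\\
&=-a'D-\sum_x\mu(x)g(x)\,(\partial_su_s)(y(x)).
\end{align*}
Moreover,
\[
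\partial_su_s(y)=\sum_{y'}Q(y,y')\big(e^{u_s(y')-u_s(y)}-1\big),
\]
and $u_s(y')-u_s(y)=a\,(v_s(y)-v_s(y'))$. By Lemma~\ref{lem:key},
\[
\Phi'_+(s)\le\big(-a'-\kappa(a+a^2/K)\big)D=0.
\]

As $s\downarrow0$, we have $a(s)\to\infty$ and $u_s\to\log f$, so $v_s\to0$. Thus for small $s$ we have $v_s^*=v_s$, and $\Phi(s)=a\log\E e^{-u_s/a}$ tends to $-\E\log f$.
\end{proof}

\subsection{Duality and composition}
The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both inequalities in \eqref{eq:main} are trivial at $t=0$. For $t>0$ we have $\theta=1/a(t)$. Since $v_t\le v_t^*$, Proposition~\ref{prop:monotone} gives
\[
-\log\|T_tf\|_{-\theta}=a(t)\log\E e^{v_t}\le\Phi(t)\le-\log\|f\|_0.
\]
This is the first inequality in \eqref{eq:main}.

The second follows by duality, as in \cite{Bor,MOS}. The exponents $\theta/(1+\theta)$ and $-\theta$ are H\"older conjugates. Put $h=\|T_tf\|_0/T_tf$, so that $\|h\|_0=1$. The reverse H\"older inequality, and the first inequality applied to $h$, give
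\[
\|T_tf\|_0=\E[h\,T_tf]=\E[f\,T_th]\ge\|f\|_{\theta/(1+\theta)}\|T_th\|_{-\theta}\ge\|f\|_{\theta/(1+\theta)}.
\]

Now let $q\le0\le p<1$ and $e^{\kappa t}\ge(1-Kq)(1+\frac{Kp}{1-p})$. Write $t=t_1+t_2$ with $e^{\kappa t_1}=1-Kq$. Then $e^{\kappa t_2}\ge1+\frac{Kp}{1-p}$, and \eqref{eq:main} yields
\[
\|T_tf\|_q\ge\|T_{t_2}f\|_0\ge\|f\|_p.
\]
Condition \eqref{eq:time} is sufficient because $1-Kq\le K(1-q)$ and $1+\frac{Kp}{1-p}\le\frac K{1-p}$.
\end{proof}

\section{Mixing of Markov chains from large sets}

Inequalities with a non-negative exponent on the right extend to $f\ge0$ by continuity. In particular, \eqref{eq:main} gives
\begin{equation}\label{eq:oneset}
\|T_s1_A\|_0\ge\mu(A)^{1+K/(e^{\kappa s}-1)}\qquad(s>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
If $ab=0$, one of the sets is $\Omega$ and \eqref{eq:two} is trivial. Otherwise define $s\in(0,t)$ by
\[
e^{\kappa s}-1=\frac{(1-\rho^2)a}{\rho(b+\rho a)},\qquad\text{so that}\qquad e^{\kappa(t-s)}-1=\frac{(1-\rho^2)b}{\rho(a+\rho b)}.
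\]
By self-adjointness and Jensen's inequality,
\[
\PP\{X_0\in A,\ X_t\in B\}=\E[T_s1_A\cdot T_{t-s}1_B]\ge\|T_s1_A\|_0\,\|T_{t-s}1_B\|_0.
\]
Now \eqref{eq:two} follows from \eqref{eq:oneset} and the identity
\[
\frac{a^2}{e^{\kappa s}-1}+\frac{b^2}{e^{\kappa(t-s)}-1}=\frac{\rho^2(a^2+b^2)+2\rho ab}{1-\rho^2}.
\]

For \eqref{eq:many}, put $\theta=(e^{\kappa\tau/2}-1)/K$ and $p=\theta/(1+\theta)$. Define $r<p$ by $1/r=1/p+1/\theta=1+2/\theta$. For positive $f,h$ and $s\ge\tau$, H\"older's inequality and Theorem~\ref{thm:main} give
\[
\|f\,T_sh\|_p\ge\|f\|_r\|T_sh\|_{-\theta}\ge\|f\|_r\|h\|_p.
\]
Iterating this and using $\|\cdot\|_1\ge\|\cdot\|_p\ge\|\cdot\|_r$, we obtain
\[
\E\big[f_1T_{t_2-t_1}(f_2\cdots T_{t_k-t_{k-1}}f_k)\big]\ge\prod_{i=1}^k\|f_i\|_r.
\]
Let $f_i$ decrease to $1_{A_i}$.
\end{proof}

\section{Gibbs samplers for weakly dependent variables}\label{sec:gibbs}

\subsection{Single-site and block dynamics}
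Let $\Omega$ be the support of a probability measure $\mu$ on $S_1\times\dots\times S_n$, and let $d$ be the Hamming distance. For $A\subseteq\{1,\dots,n\}$, let $\mu_A(\cdot|x)$ be the conditional law of the coordinates in $A$ given the others, and let $\E_A$ be the corresponding conditional expectation. Consider the reversible generator
\[
L=\sum_A\lambda_A(Id-\E_A),\qquad\text{where }\lambda_A\ge0\text{ and }\sum_{A\ni j}\lambda_A=1\text{ for every }j.
\]

\begin{proposition}\label{prop:block}
Suppose that there are numbers $c_{A,j}\ge0$ such that
\[
W\big(\mu_A(\cdot|x),\mu_A(\cdot|y)\big)\le\sum_{j\notin A}c_{A,j}1_{\{x_j\ne y_j\}}
\]
whenever $\lambda_A>0$ and $x,y\in\Omega$, and such that $\sum_{A\not\ni j}\lambda_Ac_{A,j}\le1-\delta$ for every $j$. Here $W$ refers to the Hamming distance on the coordinates in $A$, and $\delta\in(0,1]$. Then the semigroup is $(\delta,1-\delta)$-contractive with range $R=\max\{|A|:\lambda_A>0\}$.
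\end{proposition}

\begin{proof}
Starting from $(x,y)$, update the block $A$ in both copies at rate $\lambda_A$, using an optimal coupling of the two conditional laws. Let $h_A$ be the number of disagreements in $A$ after the update, and let $\bar h_A$ be its mean. Then
\[
\sigma=|\{j\in A:x_j\ne y_j\}|-h_A,\qquad\sigma_-\le h_A.
\]
The hypothesis gives $\sum_A\lambda_A\bar h_A\le(1-\delta)d(x,y)$. Also $\sum_A\lambda_A|\{j\in A:x_j\ne y_j\}|=d(x,y)$. Both inequalities in \eqref{eq:contr} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glauber}]
Apply Proposition~\ref{prop:block} with singleton blocks. Then $R=1$ and $\Lambda\le2/\delta$, so $K\le104/\delta^2$. The conclusions of Theorems~\ref{thm:main} and~\ref{thm:mix} remain true when $K$ is increased.
\end{proof}

\begin{remark}
For uniform proper $k$-colorings of a graph of maximum degree $\Delta$, one may take $c_{ij}=1/(k-\Delta)$ on edges and $c_{ij}=0$ elsewhere. Thus Theorem~\ref{thm:glauber} applies for $k>2\Delta$, with $\delta=(k-2\Delta)/(k-\Delta)$. For $k\ge(2+\eps)\Delta$ the constants depend on $\eps$ alone.
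\end{remark}

\subsection{Hypothesis testing}
Apart from the use of Theorem~\ref{thm:glauber}, the following argument is that of \cite{LHV}.

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Restrict $f$ to $\Omega$, and write $\nu(h)=\sum_{x\in\Omega}\nu(x)h(x)$. Summing separately over each line in direction $i$, the assumption on $\nu$ gives $\nu(\E_ih)\le\alpha\,\nu(h)$ for $h\ge0$. Hence $\nu(T_tf)\le e^{(\alpha-1)nt}\,\E_\nu f$. By Jensen's inequality,
\[
\log\nu(T_tf)\ge\E\log T_tf-H(\mu|\nu).
\]
Put $K=104/\delta^2$. Since $f^p\ge f$ for $0<p<1$, Theorem~\ref{thm:glauber} gives
\[
\E\log T_tf\ge-\Big(1+\frac K{e^{\delta t}-1}\Big)u\ge-u-\frac{Ku}{\delta t}.
\]
Altogether,
\[
\log\frac1{\E_\nu f}\le H(\mu|\nu)+u+(\alpha-1)nt+\frac{Ku}{\delta t}.
\]
Take the infimum over $t>0$ and use $2\sqrt{104}<21$.
\end{proof}

\section{Optimality of the estimates}

This section contains the proof of Theorem~\ref{thm:sharp}.

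\subsection{The coefficient of the first term}
Let $\Omega=\{0,1\}$, $\mu(1)=\alpha$ and $L=Id-\E$. Resampling both copies together shows that this semigroup is $(1,0)$-contractive with range $1$. Take $f(0)=1$ and $f(1)=\frac12$. Since $T_tf(0)\le1$, the inequality $\|T_tf\|_{-\theta}\ge\|f\|_0$ implies
\[
1-\alpha+\alpha\,\big(T_tf(1)\big)^{-\theta}\le2^{\alpha\theta}.
\]
Subtract $1$, divide by $\alpha$ and let $\alpha\downarrow0$. We get $(1-e^{-t}/2)^{-\theta}\le1+\theta\log2$. Hence $\theta e^{-t}/2\le\log(1+\theta)$, which proves (i).

\subsection{The dependence on $\beta/\kappa$ and on $R$}
Both examples are birth and death chains on $\{0,\dots,N\}$ with $\mu(0)\ge\frac12$. We couple the neighbors $k$ and $k+1$ so that they jump up together, and down together, at the largest possible rates. Lemma~\ref{lem:path} extends the coupling to all pairs.

Suppose that $\|T_tf\|_0\ge\|f\|_p$ for all $f>0$. Let $f$ decrease to $1_{\{N\}}$, and put $P=T_t1_{\{N\}}(0)$. Since $T_t1_{\{N\}}\le1$, we get $\mu(0)\log P\ge\frac1p\log\mu(N)$, and so
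\begin{equation}\label{eq:lower}
P\ge\mu(N)^{2/p}.
\end{equation}

In the first example $d(k,l)=|k-l|$, and
\[
Q(k,k+1)=(k+1)^2\quad(k<N),\qquad Q(k,k-1)=k(k+3).
\]
For the pair $(k,k+1)$, the distance increases by one at rate at most $2k+3$, and it decreases by one at rate at least $2k+4$. The first rate vanishes when $k=N-1$. So the chain is $(1,2N)$-contractive with range $1$. The reversible measure is proportional to $1/((k+1)(k+2)(k+3))$. These numbers sum to at most $\frac14$, whence $\mu(0)\ge\frac23$ and $\mu(N)\ge(N+3)^{-3}$.

Let $m=\lceil6/p\rceil+1$ and $F(k)=(k+1)^m$. For $1\le k<N$ we have $Q(k,k-1)\ge Q(k,k+1)$, and so
\[
-LF(k)\le(k+1)^2\big(F(k+1)-2F(k)+F(k-1)\big)\le m^22^mF(k).
\]
The bound $-LF\le m^22^mF$ is immediate at $k=0$ and at $k=N$. Therefore
\[
P\cdot(N+1)^m\le T_tF(0)\le e^{m^22^mt}.
\]
Comparison with \eqref{eq:lower} gives $m^22^mt\ge\frac12\log N$ for large $N$.

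In the second example $d(k,l)=|2^k-2^l|$, and the chain jumps up at rate $1$ and down at rate $4$ whenever possible. For the pair $(k,k+1)$, the upward move has $\sigma\ge-2^k$ and the downward move has $\sigma\ge2^{k-1}$. So the chain is $(1,1)$-contractive with range $2^N$. Here $\mu(0)\ge\frac34$ and $\mu(N)\ge4^{-N-1}$. Reaching $N$ from $0$ takes at least $N$ upward jumps, so $P\le t^N/N!\le(et/N)^N$. By \eqref{eq:lower}, $t\ge4^{-4/p}N/e$. This proves (ii).

\subsection{Failure of the log-Sobolev inequalities}
By \cite[Theorem 1.7]{MOS}, for $0\le r\le s\le2$, $s$-logSob implies $r$-logSob with the same constant. So we may assume that $0<r<1$. As in M\"unch's example \cite{Mun}, we use a chain with one state which carries almost all of the mass.

Let $n\ge2$, and put
\[
\lambda=\frac1{2n},\qquad A_k=(1-r)^{k-n}-1\quad(0\le k\le n),\qquad\eps=e^{-A_0}.
\]
On $\{0,1\}^n$ define $\mu(0)=1/Z$, and $\mu(x)=\eps\lambda^{|x|}/Z$ for $x\ne0$, where $|x|=\sum_ix_i$. The normalizing constant satisfies $1\le Z\le(1+\lambda)^n<2$. Every conditional probability of the value $1$ lies in $[0,\lambda]$. So \eqref{eq:DS} holds with $c_{ij}=\lambda$ and $\delta=\frac12$. By Proposition~\ref{prop:block}, Glauber dynamics is $(\frac12,\frac12)$-contractive with range $1$.

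Let $\pi_k=\binom nk\lambda^k$ and $m_k=\mu\{|x|=k\}$. Note that $\pi_0=1$ and $2\le\pi_k/\pi_{k+1}\le2n^2$. Let $g$ be the function equal to $g_k=e^{A_0-A_k}/\pi_k$ on $\{|x|=k\}$. The sequence $g_k$ is increasing, and
\[
m_0g_0=1/Z,\qquad m_kg_k=e^{-A_k}/Z\quad(k\ge1).
\]
In particular $\E g\le n+1$, $m_ng_n\ge\frac12$ and $g_n\ge e^{A_0}$. The entropy of $g$ is the mean of the non-negative function $g\log(g/\E g)-g+\E g$. Keeping only the level $k=n$, we find for large $n$ that
\[
\Ent(g)\ge\tfrac12\big(A_0-\log(n+1)-1\big).
\]
This grows exponentially with $n$.

On the other hand, the total conductance between the levels $k$ and $k+1$ is at most $nm_{k+1}$. With $f=g^{1/r}$ we get
\begin{align*}
-\e(f^{r-1},f)&\le\sum_{k=0}^{n-1}n\,m_{k+1}g_{k+1}\Big(\frac{g_{k+1}}{g_k}\Big)^{1/r-1}\\
&\le n(2n^2)^{1/r-1}\sum_{k=0}^{n-1}\exp\Big(\frac{(1-r)A_k-A_{k+1}}r\Big)=e\,n^2(2n^2)^{1/r-1},
\end{align*}
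because $(1-r)A_k=A_{k+1}+r$. This is polynomial in $n$, so the optimal $r$-logSob constant tends to infinity. The proof of Theorem~\ref{thm:sharp} is complete. \qed

\section{Further remarks and open problems}

Theorem~\ref{thm:main} is stable under products. A tensor product of $(\kappa,\beta)$-contractive semigroups of range $R$ is again of this kind for the sum of the metrics, as one sees by moving one pair of coordinates at a time. Metrics with rational values are covered by rescaling, at the cost of a larger $R$.

We close with four questions which our method leaves open.
\begin{enumerate}
\item[(I)] Is it enough that the coupling contract after a delay? Suppose that the second inequality in \eqref{eq:contr} holds, and replace the first by $\Lip(T_\tau h)\le\frac12\Lip(h)$ for all $h$ and a single $\tau$. Does reverse hypercontractivity follow, with constants depending only on $\tau$, $\beta$ and $R$?
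\item[(II)] Condition \eqref{eq:DS} bounds the total influence \emph{of} each site. Does Theorem~\ref{thm:glauber} remain true if one bounds only the total influence \emph{on} each site, when the influences are not symmetric?
\item[(III)] Reversibility is used in an essential way in \eqref{eq:odd}. Does Theorem~\ref{thm:main} extend to a non-reversible chain if both the chain and its time reversal are contractive?
\item[(IV)] What is the smallest power of $\Lambda$ which can be used in the constant $K$? By Theorems~\ref{thm:main} and~\ref{thm:sharp}, it is positive and at most $2$.
\end{enumerate}

\end{document}
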